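# Stable Mott skyrmions of every charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A skyrmion cannot be unwound smoothly, but it can shrink until it disappears. It has been proposed that a nematic superfluid wrapped around a Mott insulating core escapes this fate. Here we prove that the core is not enough: the proposed texture is never a local minimum of the free energy. We then show that a quadratic Zeeman shift, together with an elongated shell that has a waist, stabilizes skyrmions of every topological charge. In the mean-field theory of the thin shell these skyrmions are static, carry neither magnetization nor mass current, and are nonlinearly stable for all times against all small perturbations. We determine exactly how strong the spin interaction must be, and find a ladder of bound excitations whose spacing measures the charge.

---

Topology forbids a texture to unwind continuously, but it does not fix the texture's size. In two dimensions the gradient energy of a skyrmion is scale invariant [1], so small corrections decide whether it survives. Skyrmions imprinted in planar sodium condensates do in fact decay [2,3]. The familiar remedies are higher-derivative terms, a coupling between spin and space [4], or a conserved charge that keeps the texture spinning [5].

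Kanász-Nagy, Dóra, Demler and Zaránd proposed a purely geometric remedy, in which a Mott core confines a spin-1 nematic superfluid to a closed shell [6]. They found a stable skyrmion of unit charge by numerical relaxation. Their thin-shell theory showed a weak instability, which they interpreted as a small static distortion. He and Chien later obtained stationary solutions of higher charge on the sphere and compared their energies [7]. To our knowledge, no static nematic skyrmion on a shell has been proved stable.

Here we show that these spherical solutions are saddles, and we construct skyrmions of every charge that are true local minima. The idea is to bind the charge to a domain wall that encircles the core.

Several ingredients are known. The wall profile is that of Refs. [8], and current-carrying versions appear in Ref. [9]. Untwisted walls have been observed and classified in spin-1 gases [10,11]. Twisted walls carry skyrmion number [12], and constrictions pin walls [13]. What is new is the proof that the twisted wall resists collapse, buckling and magnetization at finite healing lengths, the exact threshold for the last of these, and the resulting stability theorem on closed shells.

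We use the thin-shell theory of Ref. [6] and add the quadratic Zeeman shift $q$. Lengths are measured in units of a radius $R$, energies in units of $1/2mR^2$, and densities in units of the bulk superfluid density $\varrho_0$. In the Cartesian spin basis, the free energy of $\psi\in\mathbb C^3$ on a shell $\Sigma$ is

$$
E[\psi]=\int_\Sigma |\nabla\psi|^2+q|P\psi|^2+\frac g2\left(|\psi|^2-1\right)^2+\frac h2|\bar\psi\times\psi|^2 . \tag{1}
$$

Here $P=(F^z)^2$ projects onto the $xy$ spin plane. The couplings $g=2R^2/\xi_0^2$ and $h=2R^2/\xi_2^2$ are set by the density and spin healing lengths. A uniform linear Zeeman term is removed by a rotating frame.

## Results

**Instability of the spherical skyrmion**

The lattice free energy of Ref. [6] has the form

$$
F=J\sum_{\langle \mathbf r\mathbf r'\rangle}|\Psi_{\mathbf r}-\Psi_{\mathbf r'}|^2+\sum_{\mathbf r}F_{{\rm loc},\mathbf r}(\varrho_{\mathbf r},\mathbf f_{\mathbf r}^2), \tag{2}
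$$

where $\varrho$ is the superfluid density and $\mathbf f$ the magnetization. The trap, the temperature and the Mott core enter only through $F_{\rm loc}$.

**Theorem 1.** *(i) Let $\Psi_{\mathbf r}=\sqrt{\varrho_{\mathbf r}}\,u_{\mathbf r}$ up to a global phase, with real unit vectors $u_{\mathbf r}$. If $u_{\mathbf r}\ne u_{\mathbf r'}$ on some bond with $\varrho_{\mathbf r}\varrho_{\mathbf r'}>0$, then $\Psi$ is not a local minimum of $F$, whatever $F_{\rm loc}$ is.*

*(ii) For $q=0$, on any closed shell, a real and nowhere vanishing local minimum of $E$ has a constant director.*

*(iii) On the round sphere, for any uniform $q$, every local minimum of $E$ is constant.*

The proof (see Methods) adapts arguments known for consensus on spheres [14], harmonic maps [15] and the Ginzburg–Landau equation [16]. By part (iii), the instability noticed in Ref. [6] cannot end in a slightly distorted minimum. Both the spin symmetry and the spherical symmetry have to be broken.

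**Stable skyrmion configurations**

Consider first an infinite tube of radius $r$, with coordinates $(z,\varphi)$. For every integer $Q$ with $2\kappa^2<g$, the field equation of (1) has the exact solution

$$
w=\left(\frac{A\cos Q\varphi}{\cosh\kappa z},\ \frac{A\sin Q\varphi}{\cosh \kappa z},\ \tanh\kappa z\right),\qquad
\kappa^2=q+\frac{Q^2}{r^2},\qquad A^2=1-\frac{2\kappa^2}{g}. \tag{3}
$$

Its director covers the unit sphere $Q$ times. Since $w$ is real, its magnetization and mass current vanish everywhere. Its energy is

$$
\mathcal E(r,q)=8\pi r\kappa\left(1-\frac{2\kappa^2}{3g}\right). \tag{4}
$$

This formula suggests the mechanism. For $g\to\infty$ it becomes $8\pi\sqrt{Q^2+qr^2}$, so the skyrmion and wall energies add in quadrature. Moving one unit of charge from the wall into a pointlike lump costs $8\pi$ and returns less than $8\pi$. Collapse therefore goes uphill.

The wall must also be kept from sliding off the end of the shell. With $c=Q/\kappa r$,

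$$
\partial_r\mathcal E=8\pi\kappa\left[\tfrac13(2+A^2)-A^2c^2\right]>0,\qquad \partial_q\mathcal E=4\pi rA^2/\kappa>0 .
$$

Either a waist or a local minimum of $q$ can thus hold it.

To define the closed shells, fix smooth positive functions $r(\zeta)$ and $q(\zeta)$ on $[-1,1]$. Let $\Sigma_L$ be a surface of spherical topology that contains a segment $|z|\le L$ with metric $dz^2+r(z/L)^2d\varphi^2$ and Zeeman shift $q(z/L)$. The two end caps are arbitrary, subject to bounds uniform in $L$: the curvature and its derivatives are bounded, the injectivity radius is bounded below, and $q$ is smooth and lies between two positive constants.

**Theorem 2.** *Let $Q$ be any nonzero integer. Suppose that $\mathcal E(r(\zeta),q(\zeta))$ has a strict local minimum at $\zeta=0$, as it does for uniform $q$ and a waist there. Suppose also that at $\zeta=0$*

$$
g\,q>4\kappa^2\,(2\kappa^2-q), \tag{5}
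$$

*and define there*

$$
h_c=\kappa^2\,\frac{1+2A^2}{2A^4}. \tag{6}
$$

*For all large $L$, the energy $E$ has a nonempty compact set $\mathcal O$ of stationary points on $\Sigma_L$ with the following properties.*

*(a) Each is real up to a global phase, vanishes nowhere, and has a director of degree $Q$. As $L\to\infty$ it approaches the profile (3) uniformly, up to this phase, a spin rotation about $\hat z$, and a shift $o(L)$.*

*(b) If $h>h_c$, each is a local minimum of $E$ among all complex fields in $H^1(\Sigma_L)$, and $\mathcal O$ is Lyapunov stable. That is, for each $\epsilon>0$, every $H^1$-continuous evolution that does not increase $E$ and starts close enough to $\mathcal O$ stays within $\epsilon$ of $\mathcal O$ for all times.*

*(c) If $h<h_c$, each is a saddle.*

The proof is given in Supplementary Notes 1–3. Part (b) covers the Gross–Pitaevskii flow as well as damped and imaginary-time flows. It assumes no symmetry of the perturbation and no conservation of atom number, spin or angular momentum.

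For any $Q$ and any $q>0$, both conditions hold once the healing lengths are short enough compared with $R$. For $A\approx1$, the condition $h>h_c$ says that the Zeeman energy plus $Q^2/2mR^2$ must stay below two thirds of the spin interaction energy $g_2\varrho_0$. With the sodium parameters of Ref. [6] and a field near $0.2$ G, the conditions hold for $1\le|Q|\le12$ (Supplementary Note 4).

The threshold (6) is exact, whereas (5) is only sufficient. We do not estimate the smallest admissible $L$. Theorem 2 concerns the thin-shell theory, and we have not proved its analogue for the three-dimensional lattice.

**Excitation spectrum**

We compute the spin excitations on the tube $r=1$ to leading order in short healing lengths, $g,h\gg\kappa^2$. Without a skyrmion, spin waves have the gap $\sqrt q/mR\xi_2$. The skyrmion binds modes of azimuthal number $k$, with frequencies (see Methods)

$$
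\omega_k=\frac{|k|}{mR\xi_2}\sqrt{\frac{q}{q+Q^2}},\qquad |k|<|Q|+\frac{q}{|Q|}. \tag{7}
$$

The two modes at $k=0$ are the shift of the wall and the spin rotation about $\hat z$. Every other level is fourfold degenerate, and those with $k^2<q+Q^2$ lie inside the gap. Once $q$ is known, the ratio of the level spacing to the gap, $(q+Q^2)^{-1/2}$, gives $|Q|$.

As $q\to0^+$, exactly $4|Q|+2$ bound modes remain, and their frequencies tend to zero. This is the number of parameters of a scale-invariant skyrmion of charge $Q$ [1]. The Zeeman shift thus supplies a restoring force to the deformations that lead to collapse.

**Creation and detection**

In the hyperfine basis, Eq. (3) is a dark soliton in $|0\rangle$. Its core is filled by equal populations of $|{\pm1}\rangle$ with opposite circulations $\mp Q$. The Laguerre–Gaussian imprinting suggested in Ref. [6] produces fields of this type, and Theorem 2 shows that small preparation errors stay small.

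In the trap, the $|{\pm1}\rangle$ condensates form a ring of width $R/\kappa$ at the waist. Fourier transforming (3) gives their time-of-flight peaks the shape $J_Q^2(k_\perp R)\,{\rm sech}^2(\pi k_zR/2\kappa)$, where $J_Q$ is a Bessel function.

## Methods

**Conformal variations.** We prove Theorem 1. Let $\Gamma^j_t$, for $j=1,2,3$, be the flow on the unit sphere of the vector field $\hat x_j-u_ju$. These are Möbius maps, and

$$
|\Gamma_t^ju-\Gamma_t^ju'|^2=\lambda_t(u)\lambda_t(u')\,|u-u'|^2,\qquad \lambda_t(u)=(\cosh t+u_j\sinh t)^{-1}.
$$

Expanding $\lambda_t=1-tu_j+t^2(u_j^2-\frac12)+O(t^3)$ gives

$$
\sum_j\partial_t^2\big[\lambda_t(u)\lambda_t(u')\big]_{t=0}=-|u-u'|^2. \tag{8}
$$

(i) Apply $\Gamma_t^j$ to every director at fixed $\varrho_{\mathbf r}$. The local terms of (2) do not change, so

$$
\sum_j\partial_t^2F\big|_{t=0}=-J\sum_{\langle\mathbf r\mathbf r'\rangle}\sqrt{\varrho_{\mathbf r}\varrho_{\mathbf r'}}\;|u_{\mathbf r}-u_{\mathbf r'}|^4<0 .
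$$

(ii) Under the same variation, the $u$-dependent part of $E$ becomes $\int\varrho\,\lambda_t(u)^2|\nabla u|^2$. By (8) with $u'=u$, the three second derivatives sum to zero. At a local minimum, all three variations therefore lie in the kernel of the Hessian. Their mixed derivatives with any density variation, $-2\int\delta\varrho\,u_j|\nabla u|^2$, must then vanish. Hence $\nabla u=0$.

(iii) Write $E=\int|\nabla\psi|^2+V(\psi)$ with $\psi\in\mathbb R^6$, and now move the points of the shell, $\psi_t=\psi\circ\Gamma_t^j$. The gradient term is invariant, and the potential term becomes $\int\lambda_{-t}(x)^2V(\psi)$. As before, each $\chi_j=\partial_t\psi_t|_{t=0}$ lies in the kernel of the Hessian. Differentiating $-2\Delta\psi_t+\lambda_t^2V'(\psi_t)=0$ gives

$$
0=(-2\Delta+V'')\chi_j=2x_jV'(\psi).
$$

Thus $V'(\psi)=0$, so $\psi$ is harmonic and hence constant. ∎

**Expansion of the energy.** For real fields $a,b,\chi$, define

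$$
\begin{aligned}
H^0_a(\chi)&=\int|\nabla\chi|^2+q|P\chi|^2+g(|a|^2-1)|\chi|^2,\\
H_a^+(\chi)&=H_a^0(\chi)+2g\int(a\cdot\chi)^2,\\
H_a^-(b)&=H_a^0(b)+2h\int|a\times b|^2 .
\end{aligned}
$$

The following expansions are exact:

$$
E[a+\chi]=E[a]+E'[a]\chi+H_a^+(\chi)+\int\left[2g(a\cdot\chi)|\chi|^2+\tfrac g2|\chi|^4\right], \tag{9}
$$

$$
E[a+ib]=E[a]+H_a^-(b)+\tfrac g2\int|b|^4 . \tag{10}
$$

Now let $a=\sqrt\rho\,u$ be a nowhere vanishing stationary point. The operator of $H_a^0$ annihilates $a$. Write $b=\Phi a+\gamma$ with $\gamma\cdot a=0$, which separates phase from magnetization. Then

$$
H_a^0(b)=H_a^0(\gamma)+\int\rho|\nabla\Phi|^2-4\nabla\Phi\cdot(\gamma\cdot\nabla a).
$$

Completing the square gives

$$
\begin{aligned}
H_a^-(b)&=\int\big|\sqrt\rho\,\nabla\Phi-2\gamma\cdot\nabla u\big|^2+K_a(\gamma),\\
K_a(\gamma)&=H_a^0(\gamma)+\int2h\rho|\gamma|^2-4|\gamma\cdot\nabla u|^2 .
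\end{aligned} \tag{11}
$$

**Excitation spectrum.** For $\psi=w+\chi+ib$, the linearized equations of motion are $\partial_t\chi=\hat H^-b$ and $\partial_tb=-\hat H^+\chi$, where $\hat H^\pm$ are the operators of $H_w^\pm$. At leading order for $g,h\gg\kappa^2$ we have $A=1$, the phonons decouple, and $\hat H^-=2h$ on fields orthogonal to $w$. Thus $(mR\xi_2\omega)^2$ is an eigenvalue of $H_w^+$ restricted to such fields.

Combine the two transverse components into $\alpha+i\beta=f(z)e^{ik\varphi}$, in the frame of Supplementary Note 1. Equation (S1) then yields a Rosen–Morse operator [17],

$$
-\partial_z^2+\kappa^2(1-2\,{\rm sech}^2\kappa z)+k^2-2kQ\tanh\kappa z=D^\dagger D+\frac{k^2q}{\kappa^2},
$$

with $D=\partial_z+\kappa\tanh\kappa z-kQ/\kappa$.

The solution $f=e^{kQz/\kappa}\,{\rm sech}\,\kappa z$ of $Df=0$ is normalizable exactly when $|kQ|<\kappa^2$. This gives (7), with two real modes for each integer $k$. The partner operator $DD^\dagger+k^2q/\kappa^2$ has the potential $\kappa^2+k^2-2kQ\tanh\kappa z$. This never falls below the continuum edge $q+(|k|-|Q|)^2$, so there are no other levels below that edge.

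## Supplementary Information

### SUPPLEMENTARY NOTE 1

We show that (5) implies $H_w^+\ge0$ on the infinite tube, with equality only on the span of $\partial_zw$ and $\hat z\times w$. In this note and the next we integrate by parts for compactly supported fields. The resulting formulas extend to $H^1$ by density.

Rescale to $s=\kappa z$ and $y=\kappa r\varphi$, and let a prime denote $d/ds$. Put

$$
S={\rm sech}\,s,\qquad T=\tanh s,\qquad \sigma^2=1-A^2,\qquad \hat e_1=(\cos cy,\sin cy,0),\qquad \hat e_2=\hat z\times\hat e_1 .
$$

Then $w=AS\hat e_1+T\hat z$ and $\rho=|w|^2=1-\sigma^2S^2$. Condition (5) becomes

$$
c^2(1+2\sigma^2)<1-2\sigma^2 .
$$

In particular, $|c|<1$ and $A^2>\frac12$. For $\chi=\chi_1\hat e_1+\chi_2\hat e_2+\chi_3\hat z$,

$$
H^0_w(\chi)=\int\Big[\sum_j|\nabla\chi_j|^2+\chi_1^2+\chi_2^2-2S^2|\chi|^2+4c\,\chi_1\partial_y\chi_2\Big]ds\,dy, \tag{S1}
$$

and $H_w^+$ adds $(4/\sigma^2)\int(w\cdot\chi)^2$. The last term of (S1) comes from the winding and has no definite sign.

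We use the frame tangent and normal to the curve $s\mapsto w$:

$$
\hat t=\frac{-AT\hat e_1+S\hat z}{N},\qquad \hat\nu=\frac{S\hat e_1+AT\hat z}{N},\qquad N^2=1-\sigma^2T^2 .
$$

Here $\max(A,S)\le N\le1$. We have $w'=v\hat t$, $\hat t'=-\tau\hat\nu$ and $\hat\nu'=\tau\hat t$, with $v=NS$ and $\tau=AS/N^2$.

In the $(\hat e_1,\hat z)$ plane, the potential of $H_w^+$ is the matrix $\mathcal V=\hat e_1\hat e_1^{\,\top}-2S^2+(4/\sigma^2)ww^{\top}$. Differentiating the field equation gives $w'''=\mathcal Vw'$, whose components are

$$
\mathcal V_{tt}=v''/v-\tau^2,\qquad \mathcal V_{t\nu}=-2\tau v'/v-\tau' .
$$

Write $\chi=\alpha\hat t+\beta\hat e_2+\eta\hat\nu$, and define

$$
X=v\,\partial_s(\alpha/v)+2\tau\eta,\qquad Y=S\,\partial_s(\beta/S).
$$

The terms of $H_w^+$ without $y$-derivatives are

$$
(\alpha_s+\tau\eta)^2+(\eta_s-\tau\alpha)^2+\mathcal V_{tt}\alpha^2+2\mathcal V_{t\nu}\alpha\eta+\mathcal V_{\nu\nu}\eta^2+\beta_s^2+(1-2S^2)\beta^2 .
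$$

After integration by parts they become $X^2+Y^2+\eta_s^2+U\eta^2$. Since $w\cdot\hat\nu=A/N$, the coefficient is

$$
U=\mathcal V_{\nu\nu}-3\tau^2=\frac{4A^2}{\sigma^2N^2}+\frac{S^2}{N^2}-2S^2-\frac{3A^2S^2}{N^4}\ \ge\ \frac{4A^2}{\sigma^2}-4=\frac{4(1-2\sigma^2)}{\sigma^2}.
$$

In the winding term, $\chi_1=(-AT\alpha+S\eta)/N$ and $\chi_2=\beta$. The part containing $\alpha$ is

$$
-\frac{AT}{N}\,\alpha\beta_y=\frac A2\,(S^2)'\;\frac\alpha v\;\partial_y\frac\beta S .
$$

Integrating by parts once in $s$ and once in $y$ turns it into a Jacobian, which gives

$$
\int\chi_1\beta_y=\int\frac{A}{2N}(\alpha_yY-X\beta_y)+M\eta\beta_y,\qquad M=\frac SN\Big(1+\frac{A^2}{N^2}\Big)\le2 .
$$

Altogether,

$$
H_w^+(\chi)=\int X^2+Y^2+\alpha_y^2+\beta_y^2+|\nabla\eta|^2+U\eta^2+\frac{2cA}{N}(\alpha_yY-X\beta_y)+4cM\eta\beta_y . \tag{S2}
$$

The integrand is positive definite in $(\alpha_y,Y)$ because $|c|A/N<1$. It is positive definite in $(X,\beta_y,\eta)$ because

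$$
\frac{c^2A^2}{N^2}+\frac{4c^2M^2}{U}\le c^2\,\frac{1+2\sigma^2}{1-2\sigma^2}<1 .
$$

Hence $H_w^+\ge0$. Equality forces $\eta=X=Y=\alpha_y=\beta_y=0$, so $\alpha$ and $\beta$ are constant multiples of $v$ and $S$. These are the two stated zero modes.

### SUPPLEMENTARY NOTE 2

We show that on the infinite tube

$$
K_w(\gamma)\ge2(h-h_c)\int\rho|\gamma|^2\;r\,d\varphi\,dz, \tag{S3}
$$

and that one axisymmetric $\gamma\neq0$ attains equality.

Write $u=\sin\Theta\,\hat e_1+\cos\Theta\,\hat z$. Then $\sin\Theta=AS/\sqrt\rho$, $\cos\Theta=T/\sqrt\rho$ and $\Theta'=-AS/\rho$. Put $\hat n=\cos\Theta\,\hat e_1-\sin\Theta\,\hat z$, $\gamma=\gamma_1\hat n+\gamma_2\hat e_2$ and $\tilde h=h/\kappa^2$. Equations (11) and (S1) give

$$
K_w=\int\Big[|\nabla\gamma_1|^2+|\nabla\gamma_2|^2+V_1\gamma_1^2+V_2\gamma_2^2+4c\cos\Theta\,\gamma_1\partial_y\gamma_2\Big]ds\,dy,
$$

$$
V_1=\cos^2\Theta-2S^2-3\Theta'^2+2\tilde h\rho,\qquad V_2=1-2S^2-4c^2\sin^2\Theta+2\tilde h\rho .
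$$

Since $\Theta'^2=\sin^2\Theta/\rho\ge\sin^2\Theta$, we have $V_2-V_1\ge4(1-c^2)\sin^2\Theta\ge0$.

The potential $V_1$ has an explicit positive zero mode at threshold. Let

$$
G=S^p/\sqrt\rho,\qquad p=1+A^{-2},\qquad \ell=(\ln\sqrt\rho)'=\sigma^2S^2T/\rho .
$$

Direct differentiation gives

$$
G''/G=p^2-p(p+1)S^2+2pT\ell+2\ell^2-(\sqrt\rho)''/\sqrt\rho .
$$

We use three identities. The field equation gives $(\sqrt\rho)''/\sqrt\rho=\Theta'^2+\sin^2\Theta-2S^2$. The relation $|w'|=NS$ gives $\ell^2+\Theta'^2=N^2S^2/\rho$. Finally, $p\sigma^2T^2+N^2=(p-1)\rho$. Together they yield

$$
G''/G-V_1+2\tilde h\rho=p^2-1-(p+1)(p-2)S^2=(p^2-1)\rho .
$$

Since $p^2-1=2h_c/\kappa^2\equiv2\tilde h_c$, this says that $V_1=G''/G+2(\tilde h-\tilde h_c)\rho$.

For the winding term, define

$$
\Lambda(s)=G(s)^{-2}\int_{|s|}^\infty G^2\cos\Theta\,ds',
$$

so that $G^2\cos\Theta=-(G^2\Lambda)'$. The integrand is $S^{2p}T\rho^{-3/2}$, and $\rho$ increases with $|s|$. Therefore

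$$
0\le\Lambda\le\frac1{2p\sqrt\rho}\le\frac1{2(A+A^{-1})}\le\frac14 .
$$

Substitute $\gamma_j=Gf_j$, use $V_2\ge V_1$, and integrate by parts as in Note 1:

$$
K_w\ge\int G^2\Big[|\nabla f_1|^2+|\nabla f_2|^2+4c\Lambda\,(\partial_sf_1\,\partial_yf_2-\partial_yf_1\,\partial_sf_2)\Big]+2(\tilde h-\tilde h_c)\int\rho|\gamma|^2 .
$$

The bracket is nonnegative because $|4c\Lambda|\le1$. This proves (S3), and equality holds for $\gamma=G\hat n$.

### SUPPLEMENTARY NOTE 3

We now prove Theorem 2. The symbol $\|\cdot\|$ denotes the $H^1(\Sigma_L)$ norm. The bounds on the geometry make the Sobolev and local elliptic constants independent of $L$.

**Approximate solutions.** Abbreviate $\mathcal E(\zeta)=\mathcal E(r(\zeta),q(\zeta))$. Choose $\delta\le\frac12$ so that (5) holds for $|\zeta|\le\delta$ and $\mathcal E(\zeta)>\mathcal E(0)$ for $0<|\zeta|\le\delta$.

For $|Z|\le\delta L$, let $w_{Z,\vartheta}$ be the profile (3) with the parameters at $\zeta=Z/L$, centered at $z=Z$ and rotated in spin space by $\vartheta$ about $\hat z$. Cut it off smoothly to $\pm\hat z$ over $L/4\le|z-Z|\le L/2$. These fields form a compact family $\mathcal W$. The profile converges exponentially and the coefficients vary on the scale $L$, so uniformly on $\mathcal W$,

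$$
E[w_{Z,\vartheta}]=\mathcal E(Z/L)+O(L^{-1}),\qquad E'[w_{Z,\vartheta}]=O(L^{-1})\ \text{ in }L^2\cap L^\infty . \tag{S4}
$$

**Coercivity.** There is a $c_0>0$ such that, for large $L$ and all $w\in\mathcal W$,

$$
H^+_w(\chi)\ge c_0\|\chi\|^2\quad\text{if }\chi\perp\partial_Zw,\ \partial_\vartheta w\ \text{ in }H^1. \tag{S5}
$$

Otherwise there are $L_n\to\infty$, $w_n\in\mathcal W$ and such $\chi_n$ with $\|\chi_n\|=1$ and $\limsup H^+_{w_n}(\chi_n)\le0$. Center the coordinates at $Z_n$. Along a subsequence, $Z_n/L_n$ and $\vartheta_n$ converge, and $\chi_n$ converges weakly on compact sets to an $H^1$ field $\chi$ on a straight tube. Since $\partial_Zw=-\partial_zw+O(L^{-1})$, the limit is orthogonal to both zero modes.

Split $H^+_{w_n}$ into the bulk form $\int|\nabla\chi|^2+q|P\chi|^2+2g\chi_3^2$ and a potential term exponentially localized at the wall. The bulk form is equivalent to $\|\chi\|^2$ and is weakly lower semicontinuous. The localized term converges by Rellich's theorem. Hence $H_w^+(\chi)\le0$, and Note 1 gives $\chi=0$. The localized term then tends to zero, so $H^+_{w_n}(\chi_n)$ stays above a positive constant. This contradiction proves (S5).

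**Real minimizers.** Let $\mathcal N$ be the set of real fields within distance $\epsilon_0$ of $\mathcal W$, where $\epsilon_0$ is small and independent of $L$. This set is weakly compact and $E$ is weakly lower semicontinuous, so $E$ attains a minimum $E_*$ on it. By (S4), $E_*\le\mathcal E(0)+C/L$.

Let $a$ be a minimizer, let $w_{Z,\vartheta}$ be a nearest point of $\mathcal W$, and put $\chi=a-w_{Z,\vartheta}$. If $|Z|=\delta L$, then (9) gives $E_*\ge\mathcal E(\pm\delta)-C\epsilon_0^2-C/L$. This is impossible for small $\epsilon_0$ and large $L$.

Thus $|Z|<\delta L$, and $\chi$ satisfies the orthogonality conditions in (S5). For small $\epsilon_0$ the cubic term of (9) can be absorbed, so

$$
E_*\ge\mathcal E(Z/L)+\tfrac12c_0\|\chi\|^2-C/L .
$$

It follows that $\|\chi\|=O(L^{-1/2})$ and $Z/L\to0$. Every minimizer therefore lies in the interior of $\mathcal N$. By (10), it is stationary among complex fields as well.

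The set $\mathcal M$ of minimizers is compact in $H^1$. Indeed, the potential terms of $E$ are weakly continuous at fixed $L$, so weak convergence together with convergence of $E$ implies strong convergence.

The field equation and (S4) give $|\Delta\chi|\le C(|\chi|+|\chi|^3+L^{-1})$. Sobolev embedding and local $W^{2,4}$ estimates then show that $\|\chi\|_{C^1}\to0$. Since $|w_{Z,\vartheta}|>\frac12$, the field $a$ has no zeros. Its director is homotopic to that of $w_{Z,\vartheta}$ and so has degree $Q$. Taking $\mathcal O=\{e^{i\phi}a:\ a\in\mathcal M,\ \phi\in\mathbb R\}$ proves (a).

**Complex perturbations.** Let $h>h_c$. For large $L$, the form $K_a$ is positive definite for every $a\in\mathcal M$. This follows by the argument used for (S5). The bulk form is now $\int|\nabla\gamma|^2+q|P\gamma|^2+2h|\gamma|^2$. By the $C^1$ estimate, the remaining potential is the sum of an exponentially localized term and a uniformly small one. The weak limit is pointwise orthogonal to $w$, and (S3) forces it to vanish.

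Now fix such an $L$. By (11), $H_a^-\ge0$, and its kernel is spanned by $a$. Its spectrum is discrete and $\mathcal M$ is compact. Hence there is a $c_1>0$ with $H_a^-(b)\ge c_1\|b\|^2$ whenever $a\in\mathcal M$ and $\int a\cdot b=0$.

After a choice of global phase, any $\psi$ close to $\mathcal O$ can be written as $\tilde a+ib$, with $\tilde a\in\mathcal N$ close to some $a\in\mathcal M$ and $\int a\cdot b=0$. The form $H^-_{\tilde a}$ depends continuously on $\tilde a\in H^1$, so (10) gives

$$
E[\psi]\ge E[\tilde a]+\tfrac12c_1\|b\|^2\ge E_* .
$$

Equality throughout holds only for $\psi\in\mathcal O$. The points of $\mathcal O$ are therefore local minima.

Stability follows by the standard compactness argument [18]. For small $\epsilon$, the infimum of $E$ at distance exactly $\epsilon$ from $\mathcal O$ exceeds $E_*$. Otherwise a minimizing sequence would have a weak limit within distance $\epsilon$ and with energy $E_*$. This limit would lie in $\mathcal O$, and the convergence would be strong, which is impossible at distance $\epsilon$. An evolution that starts close enough to $\mathcal O$ has energy below this barrier and cannot cross it. This proves (b).

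**Below threshold.** Let $h<h_c$. Take $\gamma=G\hat n$ and cut it off at a large fixed distance from the wall, so that $K_w(\gamma)<0$ still holds. Since $\gamma\cdot\partial_\varphi u=0$, a function $\Phi(z)$ makes the square in (11) vanish on the tube. It is constant on each side of the wall and extends over the two caps.

Project $\gamma$ orthogonally to $a$. By the $C^1$ convergence, $H_a^-(\Phi a+\gamma)\to K_w(\gamma)<0$ as $L\to\infty$. Equation (10) then proves (c). ∎

### SUPPLEMENTARY NOTE 4

We take the estimates of Ref. [6] for $^{23}$Na: $U_0\approx250$ nK, $U_2\approx6$ nK, $6J\approx50$ nK, a superfluid filling of $0.5$, and $R$ equal to 30 lattice spacings. The energy unit is then $J/900\approx0.19$ Hz, which gives $g\approx1.35\times10^4$ and $h\approx324$.

For a waist of radius $R$, choose $q=50$. This is about 10 Hz, which corresponds to a field of about $0.19$ G.

| $\lvert Q\rvert$ | $\kappa^2$ | Lower bound on $g$ from (5) | $h_c$ | Result |
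|---|---|---|---|---|
| 1 | 51 | $2.1\times10^2$ | 77 | stable |
| 12 | 194 | $5.2\times10^3$ | 303 | stable |
| 13 | 219 | $6.8\times10^3$ | 343 | saddle |

These figures use bare couplings and neglect lattice corrections. The wall is about four lattice spacings wide for $|Q|=1$ and about two for $|Q|=12$, so the largest charges are only indicative.

## References

1. A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).
2. J. Choi, W. J. Kwon and Y. Shin, Phys. Rev. Lett. **108**, 035301 (2012).
3. T. Ollikainen, E. Ruokokoski and M. Möttönen, arXiv:1310.0269.
4. V. P. Kravchuk *et al.*, arXiv:1606.02598.
5. R. A. Leese, Nucl. Phys. B **366**, 283 (1991).
6. M. Kanász-Nagy, B. Dóra, E. A. Demler and G. Zaránd, *Stabilizing the false vacuum: Mott skyrmions*, Sci. Rep. **5**, 7692 (2015).
7. Y. He and C.-C. Chien, arXiv:2301.06556.
8. C. Montonen, Nucl. Phys. B **112**, 349 (1976); S. Sarker, S. E. Trullinger and A. R. Bishop, Phys. Lett. A **59**, 255 (1976).
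9. R. A. Battye and P. M. Sutcliffe, arXiv:0806.2212 and arXiv:0908.1344.
10. S. Kang, S. W. Seo, H. Takeuchi and Y. Shin, Phys. Rev. Lett. **122**, 095301 (2019).
11. I-K. Liu, S.-C. Gou and H. Takeuchi, arXiv:2002.06088.
12. R. Dandoloff, S. Villain-Guillot, A. Saxena and A. R. Bishop, Phys. Rev. Lett. **74**, 813 (1995); M. Nitta, Phys. Rev. D **86**, 125004 (2012).
13. R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A **111**, 69 (1989); P. Bruno, Phys. Rev. Lett. **83**, 2425 (1999).
14. J. Markdahl, J. Thunberg and J. Gonçalves, arXiv:1609.04885.
15. P. F. Leung, in *Harmonic Maps*, Lecture Notes in Math. **949**, 122 (1982).
16. D. R. Cheng, arXiv:1911.04097; the method goes back to H. B. Lawson and J. Simons, Ann. Math. **98**, 427 (1973).
17. N. Rosen and P. M. Morse, Phys. Rev. **42**, 210 (1932).
18. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
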